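# Regular graphs of large degree are (2,2)-choosable

Claude

*Autonomous unpublished manuscript*

**Abstract.** A graph is $(2,2)$-choosable if, whenever each vertex and each edge is given a list of two real numbers, weights can be chosen from the lists so that adjacent vertices receive different sums. Wong and Zhu, and independently Przybyło and Woźniak, conjectured that all graphs have this property. We prove the conjecture for every regular graph of sufficiently large degree $d$, and more generally for every graph whose degrees lie between $d-d^{0.99}$ and $d$. The proof reduces the problem to nearly complete subgraphs, where two weights are only just enough, and solves these exactly while avoiding prescribed sums. It follows that there is an absolute constant $k$ such that every regular graph is $(k,2)$-choosable.

**Key words:** Total weighting, total weight choosability, 1-2 conjecture, regular graph

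## 1 Introduction

Let $G$ be a finite simple graph. A *total weighting* gives a real weight to each vertex and each edge of $G$. The *sum* $s(v)$ of a vertex $v$ is its own weight plus the weights of its edges. The weighting is *proper* if $s(u)\ne s(v)$ for every edge $uv$. The graph is *$(k,k')$-choosable* if a proper total weighting can be selected from any lists of $k$ reals at the vertices and $k'$ reals at the edges.

The subject began with the 1-2-3 conjecture of Karoński, Łuczak and Thomason [9]. Przybyło [13] proved it for regular graphs of large degree, and Keusch [10] proved it in general. Its total version, the 1-2 conjecture of Przybyło and Woźniak [14], was proved by Deng and Qiu, first for regular graphs [4] and then for all graphs [5]. Bartnicki, Grytczuk and Niwczyk [2] introduced lists, and the two conjectures were strengthened as follows.

**Conjecture 1** [19]. *Every graph without isolated edges is $(1,3)$-choosable.*

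**Conjecture 2** [15, 19]. *Every graph is $(2,2)$-choosable.*

Wong and Zhu [20] showed that all graphs are $(2,3)$-choosable. After the work of Cao [3] and Zhu [24], Conjecture 1 has recently been settled by a theorem on permanents; see Wu and Yang [23]. That theorem needs about two variables for each constraint, so it does not give Conjecture 2.

Conjecture 2 is open, as is the weaker conjecture from [19] that all graphs are $(k,2)$-choosable for some constant $k$. Through permanents, Conjecture 2 has been verified for complete graphs [19], for 2-degenerate graphs [22], and for subcubic graphs, 2-trees, Halin graphs and grids [21]. Wong, Yang and Zhu [18] treated some complete multipartite graphs by a max-min method. The theorem of [5] covers all graphs, but requires the two numbers in every list to have the same difference.

In this paper we allow arbitrary lists and prove the following.

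**Theorem 1.** *There is $d_0$ such that, for $d\ge d_0$, every graph with all degrees in $[d-d^{0.99},d]$ is $(2,2)$-choosable.*

Neither list size can be lowered, as $K_{d+1}$ shows. Conjecture 2 remains open for general graphs, and we do not prove its permanent version from [21].

The main difficulty comes from nearly complete subgraphs. With lists $\{1,2\}$, the $n$ vertices of $K_n$ have only $n+1$ possible sums, so a neighbour outside such a subgraph can take a sum that is needed inside it. Section 2 weights nearly complete graphs under such restrictions. Section 3 weights the rest of the graph so that the restrictions are mild enough, and Section 4 combines the two.

Several tools are borrowed. The alternating order in Section 2 is in the spirit of [18]. The sparse–dense decomposition and the colouring rounds follow Molloy and Reed [11] and Reed and Sudakov [16]. Random threshold weightings appear in [6] and [13]. Reserving two sums for a vertex is Kalkowski's idea (see [8]), and Lemma 3 adapts the method of [12] and [7].

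## 2 Weighting of nearly complete graphs

Vertices and edges are called *elements*. The *span* $w(z)>0$ of an element is the difference between the two numbers in its list, and $z$ is *low* or *high* according to the number chosen. We decide the elements gradually. The *centre* $c(v)$ is the average of the least and the greatest sum still possible at $v$. Raising $k$ undecided elements at $v$ one after another gives $k+1$ distinct sums, which we call a *chain*. We omit rounding where it is immaterial.

Assume that all undecided elements lie within the vertex set $\{z_1,\dots,z_r\}$, and put $\sigma_i=(-1)^{i-1}$. The *standard weighting* makes $z_i$ and the edges $z_iz_j$ with $j>i$, if undecided, high when $\sigma_i=1$ and low when $\sigma_i=-1$. Let $\rho_i=(r-i+1)/2$ for odd $i$ and $\rho_i=-(r-i)/2$ for even $i$. These are the $r$ consecutive numbers $1-r/2,\dots,r/2$, listed from the outside inwards. Give span $0$ to non-edges and decided elements. Then the standard weighting has sums

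$$s_0(z_i)=c(z_i)+\rho_i+\tfrac12\sigma_i\,(w(z_i)-1)+\tfrac12\sum_{j\ne i}\sigma_{\min(i,j)}\,(w(z_iz_j)-1).\tag{1}$$

Given a target $t_i$ for $z_i$, its *surplus* is $p_i=\sigma_i(s_0(z_i)-t_i)$. Write $q^\pm=\max(\pm q,0)$.

**Lemma 1.** *For every $\mu>0$ there is $\alpha>0$ such that the following holds for large $r$ and $\mu r\le m\le r/4$. Assume each $z_i$ is joined by undecided edges of span $1$ to all but $\alpha r$ of the others, and the surpluses are integers with $|p_i|\le\alpha r$. Put $q_i=p_i$ for $i\le r-2m$ and $q_i=-|p_i|$ otherwise. Assume that*

$$\sum_{i\le j}q_i\ \ge\sum_{j<i\le j+m}q_i^-\qquad(0\le j\le r).\tag{2}$$

*Assume also that $\sum p_i$ is even, or that one of the last $m$ vertices is undecided and has span $1$. Then some weighting attains all the targets.*

**Proof.** Start from the standard weighting. Switching an edge $z_az_b$ of span $1$ with $a<b$ changes both sums by $-\sigma_a$. Let $j\ge i+m$, and take $i<a<b<j$ with $\sigma_a=-\sigma_i$ and $\sigma_b=\sigma_i$. Switching the path $z_iz_az_j$ or the path $z_iz_az_bz_j$ lowers $p_i$ by one. It changes $s(z_j)$ by $\sigma_i$ or $-\sigma_i$ respectively, and changes no other sum. So a unit of surplus at $z_i$ can be traded for a change of either sign at $z_j$.

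Condition (2) says that $\sum_{i\le j}q_i^+\ge\sum_{i\le j+m}q_i^-$. Hence the $q_j^-$ unit changes needed at each $z_j$ can be assigned to distinct units of surplus at least $m$ places earlier. The number of units left over has the parity of $\sum p_i$. Trade them in pairs for opposite changes at a common vertex, spreading the pairs evenly over the last $m$ vertices. If one unit remains, trade it at the vertex of span $1$ and cancel the change by switching that vertex.

It remains to find edge-disjoint paths with edges of span $1$. There are at most $\alpha r^2$ trades, and each vertex is an end of $O(\alpha r/\mu)$ of them. Choose the paths greedily, using no vertex more than $\sqrt\alpha\,r$ times as an inner vertex. At most $O(\sqrt\alpha\,r)$ vertices reach this limit, and each vertex meets $O(\sqrt\alpha\,r)$ used edges. Take $a$ from the first half of $(i,j)$ and $b$ from the second. Each has at least $m/5$ candidates, of which only $O(\sqrt\alpha\,r)$ are excluded. ∎

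In a graph on $n$ vertices, let $b(v)$ be the least possible sum of $v$, and let $\bar d(v)$ be its number of non-neighbours. For a nonempty vertex set $T$ and $\kappa>0$, let $B(T)$ be the set of reals $t$ such that, for more than half of the $v\in T$, the number $t-b(v)$ is an integer within $\kappa n$ of $0$ or of $n$. Double counting gives $|B(T)|\le9\kappa n$ for large $n$.

**Theorem 2.** *For all $\kappa,\tau>0$ there is $\varepsilon_0\in(0,10^{-4})$ such that the following holds for large $n$. Let $C$ be a graph on $n$ vertices with lists of size two, and let each vertex $v$ have a set $F(v)$ of forbidden numbers. Assume that*

- *(C1) all but $\varepsilon_0n$ vertices meet at least $(1-\varepsilon_0)n$ edges of span $1$;*
- *(C2) $\bar d(v)\le n/100$ and $|F(v)|\le\bar d(v)+\varepsilon_0n$ for every $v$;*
- *(C3) every real number is allowed at $n/2000$ or more vertices;*
- *(C4) for some $T$ with $|T|\ge\tau n$, every number in $B(T)$ is forbidden at no more than $n/100$ vertices.*

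*Then $C$ has a proper weighting with $s(v)\notin F(v)$ for all $v$, in which no three vertices have the same sum.*

**Proof.** Choose constants $\varepsilon_0\ll\zeta\ll\xi\ll\eta\ll\mu\ll\gamma\ll\min(\kappa,\tau,1)$, each sufficiently small in terms of those to its right. Implicit constants are absolute.

Let $C^\circ$ be the set of vertices with at least $(1-\varepsilon_0)n$ edges of span $1$. All elements other than the edges of span $1$ inside $C^\circ$ are *auxiliary*. A *setting* decides the auxiliary elements, and leaves each $v\in C^\circ$ a least sum $a(v)$. Two vertices $u,v\in C^\circ$ are *compatible* if they are non-adjacent or $a(u)-a(v)\notin\mathbb Z$. A setting is *spacious* if

- (a) there are two sets of $\eta n$ vertices such that every value of $a$ on the first exceeds every value on the second by at least $\eta n$; or
- (b) there are $4\eta n$ disjoint compatible pairs.

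**Claim 1.** *If some setting is spacious, then the required weighting exists.*

**Proof.** Each $x\notin C^\circ$ has at least $n/2$ edges to vertices of $C^\circ$ not involved in (a) or (b). Reset these edges so that the vertices outside $C^\circ$ get distinct allowed sums, and forbid those sums on $C^\circ$. The setting is still spacious, and $|F(v)|\le3\varepsilon_0n$ on $C^\circ$.

Let $r=|C^\circ|$, let $M$ be a median of the centres, and let $g(v)$ be $c(v)-M$ truncated to $[-\xi n,\xi n]$. Suppose first that $\eta n$ vertices have $g=\xi n$, or that $\eta n$ vertices have $g=-\xi n$. Negating all weights and forbidden numbers if necessary, assume the former, and put $\nu=0$. Otherwise (a) fails, so (b) provides $\nu=\xi n$ disjoint compatible pairs with $|c-M|<\xi n$.

List $C^\circ$ by increasing centre, and move the $\nu$ pairs to the middle of the list. The function $c-g$ is non-decreasing along the list. Name the vertices $z_1,\dots,z_r$ so that $\rho$ increases along the list.

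Treat each pair, and each other vertex, as one *unit*. Cut the list into blocks of $\zeta n$ units, and give the blocks successive intervals of $(\zeta+\zeta^2)n$ integers. The *window* of a unit is the interval of its block shifted by $\lfloor c-g\rfloor$. Windows from different blocks are disjoint.

Greedily give the units distinct integers $q$ from their windows. The target of $v$ is the member of $a(v)+\mathbb Z$ in $[q,q+1)$. As $\varepsilon_0\ll\zeta^2$, all targets can be made allowed. We first reserve two consecutive suitable integers for one unpaired vertex, and finally use the one that makes $\sum p_i$ even. Equal targets occur only on non-adjacent pairs.

Place the first interval so that the $k$th unit has target $c-g+k-(r-\nu)/2+5\zeta n$, up to an error of $3\zeta n$. Put $m=\eta n/100$. By (1), all $|p_i|\le2\xi n$, and

$$\bigl|\,p_i-|g(z_i)|-\nu/2+5\sigma_i\zeta n\,\bigr|\le4\zeta n\qquad(i\le r-2m).$$

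So for $i\le\eta n$ we have $p_i\ge0$, and $p_i\ge\xi n/3$ if $i$ is odd. The first $\eta n/2$ surpluses total at least $\eta\xi n^2/13$, whereas $\sum q_i^-\le9\zeta n^2+4m\xi n<\eta\xi n^2/13$. Thus (2) holds, and Lemma 1 applies. ∎

Assume from now on that no setting is spacious. In particular, every matching of non-edges of $C$ has size $O(\eta n)$.

**Claim 2.** *After translating all sums and forbidden numbers by a constant, there is a set $J=\{0,1,\dots,n+O(\eta n)\}$ that contains every possible sum of all but $O(\eta n)$ vertices.*

**Proof.** In every setting, all but $O(\eta n)$ values of $a$ lie in one class modulo $1$ and in one interval of length $\eta n$.

Suppose $u\in C^\circ$ has an element of non-integer span that is not incident with $v$. In a random setting, $a(u)-a(v)\notin\mathbb Z$ with probability at least $1/2$. Every setting has only $O(\eta n^2)$ such pairs. Hence only $O(\eta n)$ vertices have an element of non-integer span.

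When we pass from one setting to another, all but $O(\eta n)$ values of $a$ change by the same amount, up to $2\eta n$. Compare the all-low and all-high settings. For some $E\ge0$, all but $O(\eta n)$ vertices have total auxiliary span $E+O(\eta n)$. Take a set $Y$ of $n/10$ such vertices, and raise only the auxiliary elements at $Y$. At least $0.8n$ vertices outside $Y$ must gain $E-O(\eta n)$ each, while together they gain at most $|Y|(E+O(\eta n))$. So $E=O(\eta n)$, and the claim follows. ∎

Call a vertex *tame* if all its possible sums lie in $J$. A tame $v\in C^\circ$ has $b(v)=O(\eta n)$. Therefore every integer within $\kappa n/2$ of $0$ or $n$ belongs to $B(T)$. Put $\alpha=\sqrt\eta$.

*Step 1: sums outside $J$.* As long as some unfinished vertex can reach an allowed, unused sum outside $J$, decide all its elements accordingly. This finishes $O(\eta n)$ vertices.

Let $v$ be a remaining vertex. For a suitable $k=\bar d(v)+O(\eta n)$, we have $|J|\le n+k$, the vertex $v$ has at most $k$ possible sums outside $J$, and it has a chain of at least $n-k$ sums. The chain misses at most $3k$ points of $J$. Hence at least $n-6k-1\ge n/2$ of its steps have length $1$. Every possible sum of $v$ thus lies in a run of $n/2$ possible sums with difference $1$. It follows that **all possible sums of $v$ are integers within $k$ of $J$**. In particular, all undecided spans are positive integers.

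*Step 2: non-edges.* Among the remaining vertices with $\bar d\le\alpha n$, take a maximal matching of non-edges, of size $\nu'$. Call one vertex of each pair a *guest* and the other its *host*. The at most $\varepsilon_0n$ remaining vertices with $\bar d>\alpha n$ are also guests. Give them distinct hosts among their non-neighbours, avoiding finished vertices, guests and earlier hosts.

Let $\nu=O(\eta n)$ be the number of guests. Let $W$ be the set of remaining vertices that are not guests, and put $r=|W|=n-O(\eta n)$. Every non-edge in $W$ meets a matched host, so there are at most $\nu'\alpha n$ of them.

From now on $c(v)$ denotes the centre at this moment. Let $M\in\frac12\mathbb Z$ be a median of $c$ on $W$. For $v\in W$, let $x(v)$ be the sum of $w-1$ over $v$ and its edges in $W$, and let $y(v)$ be the total span of its edges to guests. Define the *defect*

$$f(v)=|c(v)-M|+x(v)+y(v).$$

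By Step 1, $M=n/2+O(\alpha n)$ and $f(v)=O(\alpha n)$. Let $\lambda$ be the $(n/4000)$th largest defect. Call $v$ *light* if $f(v)\le\lambda$, and *strong* if $f(v)\ge\lambda$. Averaging $y$ over the light vertices gives $\nu\le2\lambda$.

Choose $\theta\in\{M,M-\frac12\}$ with $\theta+r/2\in\mathbb Z$. Then $M-\theta\le\lambda$. Indeed, $\lambda\in\frac12\mathbb Z$, and if $\lambda=0$, then $W$ is complete and a light vertex has least sum $M-r/2$, so $\theta=M$.

Split $W$ into halves with $c\ge M$ and $c\le M$. Let $A^+$ and $A^-$ consist of the $n/10$ vertices of largest defect in these halves. Finish the guests in turn, making their edges to $A^+$ high and their edges to $A^-$ low. Each guest still has a chain of $0.78n$ integers in $[-0.02n,1.02n]$. So the guests can be given distinct sums in $[n/5,4n/5]$, each allowed at both the guest and its host.

We now order $W$ as $z_1,\dots,z_r$. The target at position $i$ is $\theta+\rho_i$, apart from a parity adjustment in Step 3.

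*Step 3: the outer positions.* Call $v\in W$ *clean* if it is tame, is not a host, and has at most $y(v)/2$ non-neighbours in $W$. All but $O(\alpha n)$ vertices are clean, because all but $O(\alpha n)$ have $y(v)\ge\nu'/2$ and at most $\nu'/4$ non-neighbours in $W$. One of $A^+,A^-$ therefore contains a set $A^*$ of $n/10^4$ clean strong vertices.

Put each vertex of $A^+\cup A^-$ into a set $Q$ with probability $1/100$. A vertex $v\in Q$ is *spoiled* if its edges to $Q$ contribute more than $x(v)/4$ to $x(v)$. Given $v\in Q$, this has probability at most $1/25$. By Markov's inequality, with probability at least $1/2$, at most a $1/400$ fraction of each of $A^+,A^-,A^*$ is spoiled. Call the clean unspoiled vertices of $Q$ *usable*. By (C4) and Chernoff's bound, we can choose $Q$ so that:

- each integer within $\kappa n/2$ of $0$ or $n$ is allowed at $n/10^4$ usable vertices of each of $A^+$ and $A^-$;
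- if fewer than $n/100$ vertices of $W$ have span $1$, this remains true without those vertices;
- $A^*$ contains $n/10^7$ usable vertices.

A number is *popular* if it is forbidden at more than $\sqrt{\varepsilon_0}\,n$ vertices. By (C1) and (C2), there are $O(\sqrt{\varepsilon_0}\,n)$ popular numbers.

Let $h=\gamma n$. Fill the first $2h$ positions greedily with usable vertices that allow their targets, taking them from $A^+$ at odd positions and from $A^-$ at even positions. On the side of $A^*$, use a vertex of $A^*$ whenever the target is not popular. All predecessors of these vertices lie in $Q$. So (1), with the edges to guests included, gives

$$p_i\ge f(z_i)/4+\sigma_i(M-\theta)\qquad(i\le2h).\tag{3}$$

Since $p_i$ is an integer, $p_i\ge0$.

If fewer than $n/100$ vertices of $W$ have span $1$, modify this as follows. Let $i_0=O(\sqrt{\varepsilon_0}\,n)$ be the first odd position whose target $t$ is such that neither $t$ nor $t+1$ is popular. Raise the targets of the earlier odd positions by $1$. Fill the odd positions up to $i_0$ with usable vertices of $A^+$ of span at least $2$ that allow their new targets, where $z_{i_0}$ allows both $t$ and $t+1$. By (3) these vertices have surplus at least $1$ before raising, so still $p_i\ge0$. At the end we give $z_{i_0}$ whichever of $t,t+1$ makes $\sum p_i$ even.

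In either case, adding (3) over consecutive pairs of positions gives

$$\sum_{i\le2h-m}p_i\ge h\lambda/8,\qquad\text{where } m=\mu n.\tag{4}$$

*Step 4: the inner positions.* Group the other positions into *slots* $\{2i-1,2i\}$, with a final single slot if $r$ is odd. A slot is *special* if one of its targets is popular or is the sum of a guest. There are $O(\alpha n)$ special slots. Put each host at the position whose target is the sum of its guest. Fill the rest of the special slots with light vertices that allow their targets, using (C3).

Every other slot receives vertices that allow all its targets. Fill those meeting the last $2m$ positions with light vertices. If at least $n/100$ vertices have span $1$, include one of them within the last $m$ positions. Give each further slot one light vertex greedily, and match the leftover vertices to these slots. Hall's condition holds, since there are at least $n/3$ such slots, and each vertex or slot excludes $O(\alpha n)$ partners.

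It remains to order the two vertices in each non-special slot. We do this from the outside inwards. Let $o(v)$ be $c(v)-\theta$, plus the terms $\pm w/2$ of its edges to guests, plus the terms of (1) for its edges to earlier slots. Put the vertex with the larger $o$ at the odd position.

Disregard the non-edge terms of (1), whose absolute values total $O(\alpha\lambda n)$. The edge inside a slot contributes opposite amounts to its two surpluses. The vertices themselves and their edges to later slots contribute non-negative amounts. So the two surpluses of a non-special slot have a non-negative total. Each is at least $-3\lambda$, because the slot contains a light vertex, and a light vertex has $|o|\le2\lambda$ and $x\le\lambda$. Moreover, every light vertex has $|p_i|\le2\lambda$, and the absolute surpluses of the hosts total $O(\nu\alpha n)=O(\alpha\lambda n)$.

For $j<2h-m$, condition (2) follows from $p_i\ge0$. For larger $j$, by (4), its left side exceeds its right side by at least

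$$h\lambda/8-O(m\lambda)-O(\alpha\lambda n)\ge0.$$

Each vertex of $W$ has $O(\alpha n)$ non-edges and edges of span other than $1$, and all $|p_i|=O(\alpha n)$. So Lemma 1 attains the targets. The outer targets lie in $J$ because tame vertices attain them, and the inner ones lie between them. Hence they differ from the sums used in Step 1. The only equal sums are those of a guest and its host, which are non-adjacent. ∎

**Corollary 1.** *Assume the hypotheses of Theorem 2 hold with $\varepsilon_0n/2$ in (C2), $n/1500$ in (C3) and $n/150$ in (C4). Then there is a random weighting as in that theorem with $\Pr(s(v)=t)\le6/(\varepsilon_0n)$ for all $v$ and $t$.*

**Proof.** Let $\pi$ be a probability distribution on the finitely many possible pairs $(v,t)$, with marginals $\pi(v)$ and $\pi(t)$. Forbid $t$ at $v$ whenever $\pi(v,t)>2(\pi(v)+\pi(t))/(\varepsilon_0n)$. This adds at most $\varepsilon_0n/2$ restrictions for each vertex and for each number. Theorem 2 gives a weighting with $\sum_v\pi(v,s(v))\le6/(\varepsilon_0n)$. The minimax theorem completes the proof. ∎

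## 3 Reduction to nearly complete subgraphs

Let $G$ be as in Theorem 1, with lists of size two and $d$ large. Put

$$\delta=d^{-1/100},\qquad\varepsilon=\delta^{1/3},\qquad R=d^{1/10}.$$

Let $\tau$ be a sufficiently small absolute constant, and let $\kappa=\tau^2/10^4$. The constants implicit in terms $O(\tau\,\cdot)$ do not depend on $\tau$.

An event is *very likely* if it fails with probability $d^{-\Omega(\log d)}$. In each experiment below with independent choices, every required event is very likely and shares choices with only $d^{O(1)}$ others. By the Local Lemma [1], they can all be made to hold together. Where no other reason is given, the probability estimate is Chernoff's bound.

A vertex is *varied* if, for every $w$, at least $\varepsilon d$ of its edges have span different from $w$. Any other vertex has a *main span*, shared by all but $\varepsilon d$ of its edges. A vertex $v$ is *tight* if $N(v)$ contains at most $\varepsilon d$ varied vertices and at most $\varepsilon^2d^2$ non-adjacent pairs.

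**Lemma 2.** *There are disjoint vertex sets, called clusters, that cover the tight vertices and have the following properties. Each cluster $C$ has $d+O(\varepsilon d)$ vertices, and $O(\varepsilon d^2)$ edges leave it. For some $w_C$, all but $O(\varepsilon d)$ of its vertices have $d-O(\varepsilon d)$ edges of span $w_C$ inside $C$. A vertex in $C$ has at most $d/900$ non-neighbours in $C$, and a vertex outside $C$ has at least $d/1100$.*

**Proof.** For tight $v$, let $C(v)$ be the set of vertices adjacent to all but at most $d/1000$ vertices of $N(v)$. Only $O(\varepsilon^2d^2)$ edges leave $N(v)$, and all but $2\varepsilon d$ of its vertices have at most $\varepsilon d$ non-neighbours in it. So $C(v)$ differs from $N(v)$ in $O(\varepsilon d)$ vertices.

At most $\varepsilon d^2$ edges in $N(v)$ join vertices with different main spans. By averaging, some vertex of $N(v)$ has the same main span as all but $O(\varepsilon d)$ of the others. Thus $C(v)$ has the listed properties.

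Take a maximal family of disjoint sets $C(v)$. If $v'$ is tight, then $C(v')$ meets some member $C(v)$, so $|N(v)\cap N(v')|\ge d/2$. All but $2\varepsilon d$ vertices of $N(v)\setminus N(v')$ then send $d/3$ edges into $N(v')$. Hence $|N(v)\setminus N(v')|=O(\varepsilon d)$, and $v'\in C(v)$. ∎

Vertices in no cluster are *free*. Let $m(u)d$ be the number of neighbours of $u$ in clusters. For $u\notin C$, let $d_C(u)$ be its number of neighbours in $C$. Call $u$ *large* for $C$ if $d_C(u)\ge d/\log^6d$, and *small* otherwise. Call it a *hub* of $C$ if $d_C(u)\ge d/200$. A cluster vertex has fewer than $d/500$ neighbours outside its cluster, so hubs are free.

Let $G^+$ be obtained from $G$ by joining any two vertices that are large for a common cluster. The new edges impose constraints but carry no weight. A vertex $u$ gains $O(\varepsilon d\log^{12}d)$ edges, and in any case at most $m(u)d/2$.

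Put each cluster vertex into a set $T$ with probability $2\tau$. We may assume that $|T\cap C|\ge\tau|C|$ for each cluster, and that each $u$ has at most $3\tau m(u)d+d^{0.6}$ neighbours in $T$. Every edge that leaves a cluster at a vertex of $T$ will be low. Therefore the set $B(T\cap C)$ of Section 2, formed in units of $w_C$, is already determined. Denote it by $B_C$. Let $B_u$ be the union of the sets $B_C$ for which $u$ is a hub of $C$. Then $|B_u|\le2000\kappa d$.

**Theorem 3.** *The free vertices, and the edges not inside a cluster, can be decided so that:*

- *(R1) every edge leaving a cluster at a vertex of $T$ is low;*
- *(R2) free vertices adjacent in $G^+$ have different sums, and $s(u)\notin B_u$ for every hub $u$;*
- *(R3) for every cluster $C$ and real $t$, the free vertices that are small for $C$ and have sum $t$ send $o(d)$ edges to $C$.*

We first prove a lemma for random choices that depend on earlier ones. Let a finite set $U$ of vertices be partitioned into *blocks*. An outcome for a block assigns a number $s(u)$ to each of its vertices. We are given a family of *partial solutions*, each specifying outcomes for some blocks. The family contains the empty solution and is closed under erasing blocks. A *pattern of order $j$* consists of vertices $u_0,\dots,u_j$ in distinct blocks, with prescribed values for the differences $s(u_i)-s(u_0)$. Fix a finite family of patterns.

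**Lemma 3.** *Assume that every partial solution in which no pattern occurs extends to any further block by a random outcome with $\Pr(s(u)=t)\le p$ for all $u$ and $t$. Assume that for each block, $\sum3^{j+1}p^j\le1$, where the sum is over the patterns meeting it. Then there is a solution on all blocks in which no pattern occurs.*

**Proof.** Repeatedly extend the current solution to the first empty block. If a pattern occurs, record one such pattern and erase all its blocks. These include the block just filled, so no pattern occurs afterwards. Otherwise record a blank.

The record determines which block is filled at each step, and which steps produced each recorded pattern. No step contributes to two recorded patterns. In a pattern of order $j$, each step after the earliest must give a specified vertex a value determined by the past. So a given record has probability at most $\prod p^j$.

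Let $b$ be the number of blocks. If the process lasts $N$ steps, then $\sum(j+1)\ge N-b$. Summing over the records of length $N$, this has probability at most $3^{b-N}2^N$, which tends to zero. ∎

We use Lemma 3 three times, always including the following *crowding patterns*. For a cluster $C$ and $1\le2^i\le d/\log^6d$, put $j=\lceil d/(2^i\log^2d)\rceil$. We exclude a common sum for any $j+1$ vertices $u\notin C$ from distinct blocks with $2^i\le d_C(u)<2^{i+1}$. In one application each vertex has two sums with a fixed difference, and then a tuple gives $2^{j+1}$ patterns.

In each application, blocks have at most $2d$ vertices, $p\ge1/d$, and

$$p\sum_{u\in U\setminus C}d_C(u)=O(\varepsilon d).\tag{5}$$

If $N_i$ vertices lie in the $i$th degree range, their patterns contribute at most

$$\binom{N_i}{j+1}6^{j+1}p^j\le d\cdot O(\varepsilon\log^2d)^{j+1}=d^{-\Omega(\log d)}.$$

So the crowding patterns contribute $o(1)$ at each block. Suppose none occurs, and no three vertices of a block share a sum. Then the small vertices of $U$ with any given sum send only $O(d/\log d)$ edges to $C$.

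**Proof of Theorem 3.** All free vertices are low. So is every edge outside the clusters that is not given a role below.

*Step 1: roles.* Each hub selects $\tau d$ *shifting* edges to cluster vertices outside $T$. For free $u$, let $E_u$ be the set of its edges that are not shifting and do not end in $T$. Then $|E_u|\ge(1-O(\tau m(u)+\delta))d$. Let $w_u^*$ be the $(\delta d)$th largest span in $E_u$. The *truncated span* of $e\in E_u$ is $\min(w(e),w_u^*)$. Their total $W_u$ is at least $\delta d\,w_u^*$.

Put each vertex outside $T$ into a set $S$ with probability $R/d$. The *private* edges of a free vertex $u$ are those edges of $E_u$ that end in $S$ and have span at most $w_u^*$. Call $u$ *rich* if it is varied and $m(u)<\varepsilon/2$. We may assume that:

- each vertex has a $G$-neighbour in $S$, and at most $2R$ $G^+$-neighbours in $S$;
- each free $u$ has at least $(|E_u|/d-2\delta)R$ private edges, of total span at most $(1+\delta)W_uR/d$;
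- if $u$ is rich, then for every $w$, at least $\varepsilon R/3$ of its private edges have span different from $w$.

Next, each vertex outside $S\cup T$ joins a set $D$ with probability $d^{-3/5}$, and then chooses a uniformly random neighbour in $S$ as its *owner*. We may assume that each vertex has at most $2d^{2/5}$ $G^+$-neighbours in $D$, and that each free vertex of $S$ owns at least $d^{3/10}/5$ vertices.

Let $H$ be the subgraph of $G^+$ induced by the free vertices outside $S\cup D$. For each free $u\notin D$ we fix a set $\Lambda_u$ of increments.

For $u\in H$, take the increments of a chain on its private edges. If $u$ is rich, order these edges so that $\varepsilon R/4$ disjoint consecutive pairs have unequal spans. Reversing such a pair gives one more increment, and we add these to $\Lambda_u$.

For free $u\in S$, take a chain on its shifting edges if $u$ is a hub. Otherwise take a chain on $d^{3/10}/5$ edges to vertices that it owns.

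*Step 2: the free vertices of $D$.* Such a vertex $u$ chooses from a chain on its at least $d/2$ edges to vertices outside $S\cup D\cup T$. It then has two possible sums, according to the edge to its owner. We require both to avoid $B_u$ and both sums of each $G^+$-neighbour already treated. At least $d/4$ choices remain, and $u$ takes one uniformly.

Apply Lemma 3 with single vertices as blocks and $p=4/d$, so that (5) holds. Put $j=\lceil\log d\rceil$. In addition to the crowding patterns, exclude, for each free non-hub $v\notin D$, that $j+1$ of its $G^+$-neighbours have sums in a common translate of $\Lambda_v$. For each $v$ these patterns contribute at most $O(d^{2/5}d^{3/10})^{j+1}p^j=d^{-\Omega(\log d)}$, so the lemma applies.

For free $v\notin D$, let $F_v$ consist of $B_v$ and both sums of each free $G^+$-neighbour in $D$. If $v$ is a hub, then $|F_v|\le\tau^2d/4$. Otherwise every translate of $\Lambda_v$ meets $F_v$ in $O(\log d)$ points.

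*Step 3: lists of sums for $H$.* Give the vertices $x$ independent uniform numbers $y_x\in[-1,1]$. For $u\in H$, make an edge $ux\in E_u$ with $x\notin S\cup D$ high exactly when $y_u+y_x>0$. Let $b_u$ be the resulting sum of $u$ when its private and shifting edges are low.

For $\lambda\in\Lambda_u$, let $h_{u,\lambda}=0$ if $u$ is not a hub. If $u$ is a hub, let $h_{u,\lambda}$ be an independent uniform increment from a fixed chain on its shifting edges. Put

$$L(u)=\{b_u+\lambda+h_{u,\lambda}:\lambda\in\Lambda_u\}.$$

Private and shifting edges of $u$ end outside $H\cup(D\cap\{\text{free vertices}\})$. So the vertices of $H$ can take any sums from their lists, independently of each other.

**Claim 3.** *Let $Z\subseteq V(H)$, $|Z|\le d$, and $\psi:Z\to[0,1]$. It is very likely that, for all real $t$,*

$$\sum_{u\in Z:\ t\in L(u)}\psi(u)\le\frac Rd\sum_{u\in Z}\psi(u)+O(\delta R).\tag{6}$$

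**Proof.** Put $a_u=(1-2\delta)W_u$. Call $u$ *balanced* if, whenever $-1\le z<z'\le1$, the edges $ux$ decided in this step with $-y_x\in[z,z')$ have total truncated span at least $a_u((z'-z)/2-2\delta R/d)$. Cutting $[-1,1]$ into $d/(\delta R)$ equal intervals shows that $u$ is very likely balanced. The Chernoff exponent is $\Omega(\delta^4R)$.

Let $j=\lceil\delta^{-2}\rceil$, and let $Y\subseteq Z$ have size $j$. Fix $y_x$ for all $x\notin Y$, and fix $t$. We show that

$$\Pr\bigl(\text{every }u\in Y\text{ is balanced and has }t\in L(u)\bigr)\le\bigl((1+O(\delta))R/d\bigr)^j.\tag{7}$$

Let $f_u(y_u)$ be the total span of the edges from $u$ to vertices outside $Y$ that are made high in this step. Since $jw_u^*\le\delta a_uR/d$, the probability in (7) is zero unless

$$f_u(z')-f_u(z)\ge a_u\bigl((z'-z)/2-3\delta R/d\bigr)\qquad(z<z',\ u\in Y).$$

The function $g_u(z)=\sup_{-1\le z'\le z}(f_u(z')-a_uz'/2)$ is non-decreasing, and $a_uz/2+g_u(z)$ is within $3\delta a_uR/d$ of $f_u(z)$. Up to this error and a constant, $b_u$ therefore equals

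$$\Phi_u(y)=a_uy_u/2+g_u(y_u)+\sum_{x\in Y\cap N_G(u)}w(ux)\,\mathbf 1[y_u+y_x>0].$$

Each edge inside $Y$ contributes the same non-decreasing function of $y_u+y_x$ at both ends. Hence

$$\langle\Phi(y)-\Phi(y'),\,y-y'\rangle\ge\sum_{u\in Y}\tfrac12a_u(y_u-y'_u)^2.$$

Multiply the $u$th coordinate of $y$ by $\sqrt{a_u/2}$, and divide that of $\Phi$ by the same number. By Cauchy–Schwarz, the resulting map has a 1-Lipschitz inverse on its image, and this inverse does not increase volume. So $\Phi$ falls in a box with sides $l_u$ with probability at most $\prod l_u/a_u$.

For fixed numbers $h_u$, the conditions $t-h_u-b_u\in\Lambda_u$ confine $\Phi$ to a box with $l_u=(1+O(\delta))a_uR/d$. Take a union bound over the choices of $\lambda_u\in\Lambda_u$. The law of $(h_{u,\lambda_u})_{u\in Y}$ does not depend on these choices, so the bound is an average of such box probabilities. This proves (7).

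Now suppose (6) fails at $t$. Among the vertices of $Z$ whose lists contain $t$, let $u_0$ have the largest $|y_{u_0}|$. Then $t=b_{u_0}+o$, and there are $d^{O(1)}$ possible pairs $(u_0,o)$. Fix such a pair. Let $X$ be the $\psi$-weight of the balanced $u\in Z$ with $|y_u|<|y_{u_0}|$ and $b_{u_0}+o\in L(u)$.

If all vertices of $Y$ are counted in $X$, their edges to $u_0$ follow the sign of $y_{u_0}$. On this event $b_{u_0}+o$ is determined by the numbers $y_x$ outside $Y$, so (7) applies. As in [17], summing over ordered $j$-tuples of distinct vertices gives

$$\mathbb E\bigl[((X-j)^+)^j\bigr]\le M^j,\qquad\text{where } M=\frac Rd\sum_{u\in Z}\psi(u)+O(\delta R).$$

Thus $X\le(1+\delta)M+j$ except with probability $(1+\delta)^{-j}$. The claim follows. ∎

Let $d_H(u,v)$ be the number of common neighbours of $u$ and $v$ in $H$. For each cluster $C$, list its small neighbours in $H$ by decreasing $d_C$, and cut the list into *groups* of $d$ vertices, the last possibly smaller. We impose (6):

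- with $\psi=1$, on every group, every $N_H(v)$, and every $N_H(u)\cap N_H(v)$ with $uv\in E(H)$;
- on $N_H(v)$, with $\psi(u)=d_H(u,v)/d$;
- on $N_H(v)$, with $\psi=1-\varepsilon/9$ at rich vertices and $\psi=1$ elsewhere.

Delete $F_u$ from $L(u)$. At a hub, each entry lies in $F_u$ or repeats an earlier entry with conditional probability at most $\tau/2$. So we may also require that a hub loses at most $\tau|\Lambda_u|$ entries.

Next, each free $v\in S$ *reserves* each number in the lists of its $G^+$-neighbours in $H$, independently with probability $\delta/R$. These neighbours delete the reserved numbers. We may assume that each list loses $O(\delta R)$ entries. At least half of any translate of $\Lambda_v$ avoids $F_v$, and only $d^{O(1)}$ translates meet the lists of these neighbours. So we may also assume:

(∗) Every translate of $\Lambda_v$ contains $2d^{0.15}$ numbers that lie neither in $F_v$ nor in the remaining list of any $G^+$-neighbour of $v$.

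Trim each list to size $\beta_uR$, where $\beta_u=1+\varepsilon/8$ if $u$ is rich, and $1-O(\tau m(u)+\delta)\le\beta_u\le1$ otherwise.

*Step 4: colouring $H$ from its lists.* Let $K=1/100$. In a *round*, each uncoloured vertex $u$ picks, with probability $2K_u$, a uniform number from its list. It keeps the number as its colour if no neighbour picks the same one and it passes an independent coin toss. The coin is biased so that each pick is kept with probability exactly $1/2$. Kept numbers are deleted from the lists of neighbours. In the first round $K_u=K\min(1,\beta_u)$, and afterwards $K_u=K$. The bounds below ensure that a pick meets a conflict with probability less than $1/2$, so the coins exist.

We use Talagrand's inequality [1] in the following form. Suppose that one trial changes $X$ by at most $c$, and that in every outcome some $k$ trials certify that $X$ is at least its value. Then $X$ differs from its median by more than $t$ with probability at most $4e^{-t^2/(4c^2k)}$.

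We need three kinds of count:

1. the weight of the vertices that become coloured, among those of a neighbourhood or group whose lists contain $t$, with weights in $[1/2,1]$;
2. the number of neighbours of $v$ that keep a number from $L(v)$;
3. the number of members of $L(v)$ that are picked by two non-adjacent neighbours of $v$ and lost by no neighbour of $v$.

Each is a count of picks minus a count of losses, and each counted object is certified by at most four trials. Cap the contribution of each picked number at $\log^2d$, which very likely changes nothing. Then Talagrand's inequality applies to both terms with $c=2\log^2d$ and $k=O(R\log^2d)$. So each count is very likely within $R^{2/3}$ of its mean.

Consider the first round. Fix $v$ and $t\in L(v)$, and let $Z$ be the set of neighbours whose lists contain $t$. As $|N_H(v)|\le(1-m(v)/2)d$, by (6) the expected number of them that keep $t$ is at most $K(1-m(v)/2+O(\delta))$. We claim that the contribution of $t$ to the second count minus the third also has mean at most $K-\Omega(\varepsilon^2)$.

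This is clear if $v$ gained edges in $G^+$, since then $m(v)\ge\log^{-6}d$. It follows from (6) if $v$ has $\varepsilon d/2$ rich neighbours. In the remaining case we have

$$\sum_{u\in N_H(v)}d_H(u,v)\le(1-\varepsilon^2/8)d^2.\tag{8}$$

To see this, recall that $v$ is not tight. One possibility is that it has $\varepsilon d/2$ neighbours with $m(u)\ge\varepsilon/2$. Each of them lies outside $H$ or has degree at most $(1-\varepsilon/4)d$ in $H$, which gives (8). Otherwise $N_G(v)$ has $\varepsilon^2d^2$ non-adjacent pairs. If $u$ gained $e$ edges in $G^+$, then $d_H(u,v)$ is at most both $d-e$ and $|N_G(u)\cap N_G(v)|+e$. Averaging these bounds gives (8).

By (6) and (8), $Z$ spans at most $(1-\varepsilon^2/8+O(\delta))R^2/2$ edges. So either $|Z|\le(1-\varepsilon^2/40)R$, or $Z$ contains $\Omega(\varepsilon^2R^2)$ non-adjacent pairs. With probability $\Omega(R^{-2})$, the two vertices of such a pair keep $t$ and are the only vertices of $Z$ to pick it. These events are disjoint, which proves the claimed bound.

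The number of deletions from $L(v)$ is at most the second count minus the third. Put $\omega_u=(1-K_u)/(1-K)$, using the first-round value of $K_u$. Then $1\le\omega_u\le1+O(\tau m(u)+\delta)$. As $\tau$ is small, the saving $Km(v)/2$ outweighs the terms $O(\tau m(v))$. So after the first round we can arrange that:

- each uncoloured $u$ has a list of size at least $\omega_u\ell$;
- in each neighbourhood or group, and for each $t$, the uncoloured vertices whose lists contain $t$ satisfy $\sum1/\omega_u\le k$.

Here $\ell=(1-K)(1+\Omega(\varepsilon^2))R$ and $k=(1-K)(1+O(\delta))R$.

Before each later round, trim the lists to size $\omega_u\ell$. An entry is then deleted with probability at most $Kk/\ell$. So both properties persist with

$$\ell'=\ell-Kk-R^{2/3},\qquad k'=(1-K)k+R^{2/3}.$$

For $O(\log d)$ rounds the difference $\ell-k$ remains $\Omega(\varepsilon^2R)$, while $k$ falls geometrically. Thus we reach $k\le\ell/\log^4d$.

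In a last round, each uncoloured vertex picks each of its entries independently with probability $\log^2d/\ell$. Different numbers behave independently, so very likely it picks one that no neighbour picks. This completes the colouring. Decide the private and shifting edges of $H$ accordingly.

We also control the edges into each cluster $C$. The maxima of $d_C$ on its groups total at most $d/\log^6d+O(\varepsilon d)$. In any round, the expected number of vertices of a group that pick $t$ is $O(\log^2d)$. So the small vertices that pick $t$ very likely send $O(d/\log^4d)$ edges to $C$. We include this requirement in every round. Over all rounds, the total is $o(d)$.

*Step 5: the free vertices of $S$.* Such a vertex $v$ can now take any sum in a certain translate of $\Lambda_v$. Its choice affects only cluster vertices and vertices of $D$, and both sums of each free vertex of $D$ are safe. By (∗), at least $d^{0.15}$ choices avoid $F_v$ and the sums of its $G^+$-neighbours in $H\cup S$.

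Apply Lemma 3 with single vertices as blocks, the crowding patterns, and $p=d^{-0.15}$. Condition (5) holds because $S$ sends $O(dR)$ edges to a cluster. This gives (R1) and (R2). Steps 2, 4 and 5 each contribute $o(d)$ in (R3). ∎

## 4 Application of the reduction

**Proof of Theorem 1.** Apply Theorem 3, and add the weights of the edges leaving each cluster to the lists of their ends. We weight the clusters by Lemma 3, using the clusters as blocks and the crowding patterns.

A partial solution weights some clusters properly, with no three equal sums in one cluster. It also gives each of their vertices a sum different from those of its finished $G^+$-neighbours outside its cluster. Erasing a cluster changes no other sum.

Take a partial solution in which no pattern occurs, and an unweighted cluster $C$ with $n=|C|$. For $v\in C$, let $F(v)$ be the set of sums of its finished $G^+$-neighbours. Divide all numbers by $w_C$. Lemma 2 gives (C1) and $\bar d(v)\le n/100$. Since $n=d+o(d)$, we also have $|F(v)|\le\bar d(v)+o(n)$.

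Fix $t$, and count the vertices of $C$ at which it is forbidden. Only $o(d)$ vertices of $C$ gained edges in $G^+$. The small vertices with sum $t$ have $o(d)$ neighbours in $C$, by (R3) and the crowding patterns. The vertices that are large for $C$ form a clique in $G^+$. So at most one of them has sum $t$, except that two in the same cluster may do so, and these two have at most $d/250$ neighbours in $C$.

Consequently $t$ is allowed at $d/1100-o(d)\ge n/1500$ vertices. If $t\in B_C$, then no hub of $C$ has sum $t$, so $t$ is forbidden at no more than $d/200+o(d)\le n/150$ vertices. By (R1), $B_C$ is the set required in (C4).

Corollary 1 now gives a random extension with $p=O(1/d)$, and (5) holds. By Lemma 3 all clusters can be weighted, and the resulting total weighting of $G$ is proper. ∎

**Corollary 2.** *Conjecture 2 holds for all regular graphs of degree at least $d_0$. Every regular graph is $(d_0,2)$-choosable.*

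**Proof.** The first statement is part of Theorem 1. If the degree is less than $d_0$, choose the edge weights arbitrarily and the vertex weights greedily. ∎

## References

[1] N. Alon and J. Spencer, *The Probabilistic Method*, 4th ed., Wiley, 2016.

[2] T. Bartnicki, J. Grytczuk and S. Niwczyk, Weight choosability of graphs, *J. Graph Theory* 60 (2009), 242–256.

[3] L. Cao, Total weight choosability of graphs: towards the 1-2-3-conjecture, *J. Combin. Theory Ser. B* 149 (2021), 109–146.

[4] K. Deng and H. Qiu, The 1-2 conjecture holds for regular graphs, *J. Combin. Theory Ser. B* 174 (2025), 207–213.

[5] K. Deng and H. Qiu, Every graph is uniform-span (2,2)-choosable: Beyond the 1-2 conjecture, arXiv:2506.14253.

[6] A. Frieze, R. Gould, M. Karoński and F. Pfender, On graph irregularity strength, *J. Graph Theory* 41 (2002), 120–137.

[7] J. Grytczuk, J. Kozik and P. Micek, New approach to nonrepetitive sequences, *Random Structures Algorithms* 42 (2013), 214–225.

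[8] M. Kalkowski, M. Karoński and F. Pfender, Vertex-coloring edge-weightings: towards the 1-2-3-conjecture, *J. Combin. Theory Ser. B* 100 (2010), 347–349.

[9] M. Karoński, T. Łuczak and A. Thomason, Edge weights and vertex colours, *J. Combin. Theory Ser. B* 91 (2004), 151–157.

[10] R. Keusch, A solution to the 1-2-3 conjecture, *J. Combin. Theory Ser. B* 166 (2024), 183–202.

[11] M. Molloy and B. Reed, *Graph Colouring and the Probabilistic Method*, Springer, 2002.

[12] R. Moser and G. Tardos, A constructive proof of the general Lovász Local Lemma, *J. ACM* 57 (2010), Article 11.

[13] J. Przybyło, The 1-2-3 conjecture almost holds for regular graphs, *J. Combin. Theory Ser. B* 147 (2021), 183–200.

[14] J. Przybyło and M. Woźniak, On a 1,2 conjecture, *Discrete Math. Theor. Comput. Sci.* 12 (2010), 101–108.

[15] J. Przybyło and M. Woźniak, Total weight choosability of graphs, *Electron. J. Combin.* 18 (2011), P112.

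[16] B. Reed and B. Sudakov, Asymptotically the list colouring constants are 1, *J. Combin. Theory Ser. B* 86 (2002), 27–37.

[17] J. Schmidt, A. Siegel and A. Srinivasan, Chernoff–Hoeffding bounds for applications with limited independence, *SIAM J. Discrete Math.* 8 (1995), 223–250.

[18] T. Wong, D. Yang and X. Zhu, List total weighting of graphs, in *Fete of Combinatorics and Computer Science*, Bolyai Soc. Math. Stud. 20 (2010), 337–353.

[19] T. Wong and X. Zhu, Total weight choosability of graphs, *J. Graph Theory* 66 (2011), 198–212.

[20] T. Wong and X. Zhu, Every graph is (2,3)-choosable, *Combinatorica* 36 (2016), 121–127.

[21] T. Wong and X. Zhu, Permanent index of matrices associated with graphs, arXiv:1510.00810.

[22] T. Wong and X. Zhu, Total weight choosability of $d$-degenerate graphs, arXiv:1510.00809.

[23] H. Wu and N. Yang, Proof of the weighted permanent conjecture, arXiv:2612.29378.

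[24] X. Zhu, Every nice graph is (1,5)-choosable, *J. Combin. Theory Ser. B* 157 (2022), 524–551.
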